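\documentclass[british,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amssymb,mathtools}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\DeclarePairedDelimiter{\fspc}{(\!(}{)\!)}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ub}{\mathbb{U}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\Gf}{\mathfrak{G}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\No}{\mathbf{No}}
\newcommand{\On}{\mathbf{On}}
\newcommand{\Rgen}{\Rb_{\mathrm{an}^*}}
\newcommand{\Heis}{\operatorname{Heis}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
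\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{fact}[prop]{Fact}

\title{O-minimal germs that are not transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We construct a polynomially bounded o-minimal structure whose Hardy field has no composition-preserving embedding into LE-series, omega-series, or any other field of transseries with a monotonic composition. The obstruction is an explicit system of algebraic difference equations that has an analytic, o-minimal solution but no formal one. In particular, the transfer principle between Hardy fields and transseries does not extend from differential equations to functional equations.
\end{abstract}

\maketitle

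\section{Introduction}

The germs at $+\infty$ of the unary functions definable in an o-minimal expansion $\Rc$ of the real field form a Hardy field $\Hc(\Rc)$, which is closed under composition. A productive way of studying such germs is to replace them with formal series. Van den Dries, Macintyre and Marker~\cite{DMM97} embedded $\Hc(\Rb_{\mathrm{an},\exp})$ in the field of $\LE$-series. Rolin, Servi and Speissegger~\cite{RSS24} did the same for structures generated by $\exp$ and a generalised quasianalytic class, under hypotheses that cover most of the known polynomially bounded examples.

Behind these results stands \'Ecalle's view of transseries as a universal domain for non-oscillating asymptotics (\cite{Eca92,ADH18}). As far as the derivation is concerned, this view is now a theorem of Aschenbrenner, van den Dries and van der Hoeven. Every Hardy field embeds as an ordered differential field in the surreal numbers $\No$~\cite{ADH19}, and a finite system of algebraic differential equations over $\Rb$ has a solution in some Hardy field if and only if it has one in $\LE$-series~\cite{ADH24}.

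Much less is known about composition; see~\cite{Bag24} for some laws that germs and series do share. Certainly one must allow the field of series to grow. For instance, Padgett~\cite{Pad22} found a Hardy field that is closed under composition and contains a transexponential germ, so it does not fit in $\LE$-series, but her construction goes through a larger field of series. The real question is therefore the following. \emph{Does every Hardy field closed under composition, or at least every $\Hc(\Rc)$, embed in some field of transseries in a way that preserves composition?} The question is implicit in the programme of~\cite{ADH18}, although we have not seen it printed as a conjecture. We show that the answer is no, even for germs of polynomial growth.

We first say which fields are allowed. Let $\Ub = \Rb\fspc{\Nf}_{\On}$ be the field of the Hahn series whose support is a reverse well-ordered \emph{set} contained in an ordered abelian group $\Nf$, possibly a proper class. Suppose that $\Ub$ carries an increasing homomorphism $\log : (\Ub^{>0},\cdot) \to (\Ub,+)$ extending the real logarithm. A \textbf{composition} on $\Ub$ is a map $\circ : \Ub \times \Ub^{>\Rb} \to \Ub$, together with an element $T > \Rb$, such that:
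\begin{itemize}
  \item each map $f \mapsto f \circ g$ is an ordered field embedding that fixes $\Rb$, commutes with $\log$, and satisfies $(\sum_j r_j\mf_j) \circ g = \sum_j r_j(\mf_j \circ g)$;
  \item $(f \circ g) \circ h = f \circ (g \circ h)$, $f \circ T = f$, and $T \circ g = g$.
\end{itemize}
Call the composition \textbf{monotonic} if $g \mapsto f \circ g$ is strictly increasing whenever $f > \Rb$.

The omega-series of~\cite{BM19}, which contain the $\LE$-series, have a monotonic composition by Mantova's monotonicity theorem~\cite{Man26}. The definition also covers any composition on $\No$ that is compatible with a surreal derivation in the sense of~\cite{BM19}, and any Hahn field of hyperseries for which monotonicity holds. For the rest of the paper, $\Ub$ is an arbitrary field as above with a monotonic composition.

\begin{mainthm}[No expansions]\label{main}
  There is a polynomially bounded o-minimal expansion $\Rc$ of the real field, generated by nine analytic functions on $[1,+\infty)$, such that for every $\Ub$, no field embedding $\Hc(\Rc) \to \Ub$ preserves composition. In fact, no such embedding commutes with the three dilations by $2$, $3$ and $5$.
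\end{mainthm}

The obstruction is explicit. Let $p$ and $r$ range over $\{2,3,5\}$, and write $\sigma_p f$ for $f(px)$ when $f$ is a function or a germ, and for $f \circ (pT)$ when $f$ is a series. Put
\[ \theta = \frac{\pi}{\log 5}, \quad (c_2,c_3,c_5) = (1,i,0), \quad \rho_p v = p^{i\theta}\sigma_p v, \quad \langle v,v' \rangle = \operatorname{Im}(\bar{v}v'). \]
Consider the following equations for $p < r$, in complex unknowns $v_p$ and real unknowns $s_p$:
\begin{equation}\label{system}\tag{S}
  \begin{aligned}
    v_p + \rho_p v_r &= v_r + \rho_r v_p, \\
    s_p + \sigma_p s_r + \langle v_p, \rho_p v_r \rangle &= s_r + \sigma_r s_p + \langle v_r, \rho_r v_p \rangle + 2\langle c_p,c_r \rangle.
  \end{aligned}
\end{equation}
After separating real and imaginary parts, these are nine difference equations of degree at most two, with real coefficients, in nine real unknowns.

\begin{mainthm}[No formal solutions]\label{formal}
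  The system~\eqref{system} has no solution with $v_p \in \Ub[i]$ and $s_p \in \Ub$.
\end{mainthm}

Among functions on $(0,+\infty)$ there is an evident solution, namely $v_p = c_p u$, $s_p = 0$, where $u(x) = x^{-i\theta}$. It oscillates, but we can bury it under infinitely many larger terms. Let $\Bc$ be the real Banach space of the absolutely summable sequences $\ab = (a_n,b_n)_{n \geq 1}$ in $\Cb \times \Rb$. For $\ab \in \Bc$, let
\[ w(x) = \sum_{n \geq 1} a_n x^{1/n}, \qquad q(x) = x\sum_{n \geq 1} b_n x^{1/n}. \]
We shall see that the analytic functions
\begin{equation}\label{solution}
  \begin{aligned}
    v_p &= \rho_p w - w + c_p u, \\
    s_p &= \sigma_p q - q - \langle w, \rho_p w \rangle + \langle c_p u, w + \rho_p w \rangle
  \end{aligned}
\end{equation}
also solve~\eqref{system}. Let $\Rc_\ab$ be the expansion of the real field by their nine real components, restricted to $[1,+\infty)$.

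\begin{mainthm}[O-minimal solutions]\label{tame}
  For all $\ab$ in a dense $G_\delta$ subset of $\Bc$, the structure $\Rc_\ab$ is o-minimal and polynomially bounded.
\end{mainthm}

Theorems~\ref{formal} and~\ref{tame} show that the transfer principle of~\cite{ADH24} fails for algebraic difference equations. They also give Theorem~\ref{main} at once.

The proof of Theorem~\ref{formal} uses an idea from~\cite{Man26}: dominance between functions is inherited by their increments, however close or far apart the two arguments are. In the notation recalled below, \cite[Cor.~4.3]{Man26} says that
\[ 1 \not\asymp f \succ g \quad \text{implies} \quad f \circ x - f \circ y \succ g \circ x - g \circ y \quad \text{for all } x > y > \Rb. \]
On the formal side, this controls the operators $\sigma_p - 1$ well enough to reduce any solution of~\eqref{system} to one that is visibly absurd. On the real side, we estimate divided differences of any order. The function $u$ is dominated by every $x^{1/n}$, and it follows that on any finite set of infinite points it can be imitated by an \emph{infinitesimal} change of finitely many coefficients of $w$ (Lemma~\ref{interpolation}). When $\ab$ is generic, such a change cannot be detected by the regular solutions of a system of equations. Their number and size are then governed by a structure already known to be o-minimal.

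The use of genericity to produce o-minimal structures goes back to Grigoriev~\cite{Gri05} and Le Gal~\cite{LeG10}, who treat smooth functions on a compact interval. Le Gal also exploits the freedom to change a generic function without changing its Taylor series. His method yields quasianalytic algebras, hence series expansions, so it cannot give our example; we rely on Wilkie's theorem of the complement~\cite{Wil99}. Functional equations were used in the opposite direction by Hrushovski and Peterzil~\cite{HP07}, who found a sentence that holds in an o-minimal field of series but in no o-minimal expansion of $\Rb$.

We leave some questions unanswered. We do not prove that $\Rc_\ab$ is model complete or has smooth cell decomposition. This would be of interest because, as observed in~\cite{RSS24}, the polynomially bounded structures known to have smooth cell decomposition all come from generalised quasianalytic classes. We also do not know whether fewer than three dilations can already give an obstruction. Finally, our argument uses the field operations, and it leaves open whether the group $\Hc(\Rc_\ab)^{>\Rb}$ under composition embeds in a group of transseries.

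\tableofcontents

\section{Some preliminaries}

In an ordered field containing $\Rb$, write $f \preceq g$ if $|f| \leq n|g|$ for some $n \in \Nb$, and $f \prec g$ if $n|f| < |g|$ for all $n \in \Nb$. Write $f \asymp g$ if $f \preceq g \preceq f$, and $f \sim g$ if $f - g \prec f$. `Definable' allows parameters. A structure on $\Rb$ is \textbf{polynomially bounded} if each definable unary function is eventually bounded by a power of $x$. The \textbf{jet} $J^k f$ of a function of one variable is the tuple $(f,f',\ldots,f^{(k)})$.

The system~\eqref{system} is best read in a group. Let $K$ be a commutative $\Rb$-algebra with commuting automorphisms $\sigma_2,\sigma_3,\sigma_5$. The \textbf{Heisenberg group} $\Heis(K)$ is the set $K[i] \times K$ with product
\[ (v,s)(v',s') = (v + v', s + s' + \langle v,v' \rangle). \]
The inverse of $(v,s)$ is $(-v,-s)$, and the elements $(0,s)$ are central. Since $|p^{i\theta}| = 1$, the maps $\rho_p(v,s) = (\rho_p v,\sigma_p s)$ are commuting automorphisms of $\Heis(K)$. If we set $B_p = (v_p,s_p)$, then~\eqref{system} becomes
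\begin{equation}\label{group-system}
  B_p\,\rho_p(B_r) = B_r\,\rho_r(B_p)\,(0,2\langle c_p,c_r \rangle) \qquad (p < r).
\end{equation}

\begin{lem}\label{gauge}
  If $(B_p)_p$ solves~\eqref{group-system} and $h \in \Heis(K)$, then $(h B_p \rho_p(h)^{-1})_p$ solves it too. In particular, the functions~\eqref{solution} solve~\eqref{system}.
\end{lem}
\begin{proof}
  The substitution multiplies both sides of~\eqref{group-system} by $h$ on the left and by $\rho_p\rho_r(h)^{-1}$ on the right. Now let $K = C^\infty(0,+\infty)$. We have $\rho_p u = u$ and $|u| = 1$, so $((c_p u,0))_p$ is a solution. Let $g_\ab = (w,q)$. Taking $h = g_\ab^{-1}$, we get the solution
  \begin{equation}\label{gauged}
    B_p^\ab = g_\ab^{-1}\,(c_p u,0)\,\rho_p(g_\ab),
  \end{equation}
  whose coordinates are~\eqref{solution}.
\end{proof}

We fix a non-principal ultrafilter on $\Nb$ and mark ultrapowers with a star, as in $\Rb^*$ and $\Bc^*$. Functions are extended to ultrapowers without change of notation. Recall that an infinite internal set is uncountable. We need three facts from o-minimality.

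\begin{fact}[{\cite[Thm.~1.8]{Wil99}}]\label{wilkie}
  For each $n$, let $\Ac_n \subseteq C^\infty(\Rb^n)$ be an $\Rb$-algebra containing the coordinate functions, and suppose that $f \circ L \in \Ac_m$ for all $f \in \Ac_n$ and all linear maps $L : \Rb^m \to \Rb^n$. Suppose that for each $f \in \Ac_n$ there is a finite bound on the number of connected components of $f^{-1}(0) \cap V$, where $V$ ranges over the affine subspaces of $\Rb^n$. Then the expansion of the real field by all these functions is o-minimal. Moreover, its definable sets are obtained from the sets $f^{-1}(0)$ by finitely many unions, intersections, projections and topological closures.
\end{fact}

\begin{fact}[\cite{DS98}]\label{anstar}
  There is a polynomially bounded o-minimal structure $\Rgen$ that defines all restricted analytic functions, as well as the sum on $[0,1]$ of every series $\sum_\alpha r_\alpha X^\alpha$ with well-ordered support in $[0,+\infty)$ such that $\sum_\alpha |r_\alpha| 2^\alpha < \infty$.
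\end{fact}

Taking $X = 1/x$ and the exponents $1 - 1/n$, we see that $g_\ab$ restricted to $[1,+\infty)$ is definable in $\Rgen$ for every $\ab \in \Bc$. The last fact is a special case of the valuation inequality.

\begin{fact}[{\cite[\S5]{Dri97}}]\label{valuation}
  Let $y_0,\ldots,y_m \in \Rb^*$ satisfy $y_0 > N$ and $y_{j+1} > y_j^N$ for all $N \in \Nb$ and $j < m$. Then $y_0,\ldots,y_m$ are independent over $\Rb$ with respect to definable closure in the ultrapower of $\Rgen$. In particular, they are not all definable over $\Rb$ and $m$ further parameters.
\end{fact}

\section{Absence of formal solutions}

The maps $\sigma_p$ are commuting automorphisms of the ordered field $\Ub$, with inverses $f \mapsto f \circ (T/p)$, so they preserve dominance. Let $\Delta_p = \sigma_p - 1$ and $\ell = \log(T)$. Then $\ell > \Rb$ and $\Delta_p\ell = \log(p)$. Monotonicity gives $\Delta_p f > 0$ for $f > \Rb$, and this is the only consequence of it that we use. We begin with the required case of~\cite[Cor.~4.3]{Man26}, which has the same proof in our setting.

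\begin{lem}\label{gap}
  Let $f,g \in \Ub$ with $f \succ 1$. If $g \prec f$, then $\Delta_p g \prec \Delta_p f$, and if $g \asymp f$, then $\Delta_p g \asymp \Delta_p f$. In particular, for all $g \in \Ub$, we have $\Delta_p g \prec 1$ if and only if $g \prec \ell$.
\end{lem}
\begin{proof}
  We may assume $f > \Rb$. If $g \prec f$, then $f - \lambda g > \Rb$ for every $\lambda \in \Rb$, hence $\Delta_p f > \lambda\Delta_p g$. This proves the first claim. If $g \asymp f$, apply it to $g - \lambda f$, where $\lambda \in \Rb$ is such that $g \sim \lambda f$. For the last claim, compare $g$ with $\ell$.
\end{proof}

To solve linear equations, we use a standard spherical completeness argument (compare~\cite{Kuh11}).

\begin{lem}\label{spherical}
  Let $K = \Rb\fspc{\Gf}$, where $\Gf$ is a set, and let $L : K \to K$ be $\Rb$-linear. Let $\Df \subseteq \Gf$ be such that $g \prec \mf \in \Df$ implies $Lg \prec L\mf$. Then for every $h \in K$ there is $f \in K$ such that $h - Lf \not\asymp L\mf$ for all $\mf \in \Df$.
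\end{lem}
\begin{proof}
  Suppose not. We construct non-zero reals $r_\alpha$ and strictly decreasing monomials $\mf_\alpha \in \Df$, for all ordinals $\alpha$, such that
  \[ h - Lf_\alpha \sim r_\alpha L\mf_\alpha, \quad \text{where} \quad f_\alpha = \sum_{\gamma < \alpha} r_\gamma\mf_\gamma. \]
  This is absurd, since $\Gf$ is a set. Given the terms of index less than $\alpha$, our assumption provides $r_\alpha$ and $\mf_\alpha \in \Df$ satisfying the displayed relation. For $\gamma < \alpha$ we have $f_\alpha - f_{\gamma+1} \prec \mf_\gamma$, hence
  \[ L\mf_\alpha \asymp h - Lf_\alpha = (h - Lf_\gamma - r_\gamma L\mf_\gamma) - L(f_\alpha - f_{\gamma+1}) \prec L\mf_\gamma. \]
  This forces $\mf_\alpha \prec \mf_\gamma$.
\end{proof}

\begin{prop}\label{linear}
  The map $\sigma_5 + 1$ is a bijection of $\Ub$. Moreover, for every $h \in \Ub$ there is $f \in \Ub$ such that $h - \Delta_5 f \prec 1$.
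\end{prop}
\begin{proof}
  Write $\sigma = \sigma_5$, $\Delta = \Delta_5$, and fix $h \in \Ub$. Let $\Gf_0$ be the group generated by the supports of $h$ and $\ell$. Let $\Gf_{n+1}$ be generated by $\Gf_n$ and the supports of $\sigma^{\pm 1}\mf$ for $\mf \in \Gf_n$. Then $\Gf = \bigcup_n \Gf_n$ is a set, and $K = \Rb\fspc{\Gf}$ contains $h$ and $\ell$. It is closed under $\sigma^{\pm 1}$, because these maps preserve infinite sums.

  The linear map $L = \sigma + 1$ is strictly increasing, so it is injective and it preserves $\prec$ and $\asymp$. For every non-zero $k \in K$ there is $f \in K$ with $Lf \asymp k$: take $f = k$ if $\sigma k \preceq k$, and $f = \sigma^{-1}k$ otherwise. The leading monomial of $f$ works as well. Thus Lemma~\ref{spherical} with $\Df = \Gf$ shows that $h$ is in the image of $L$.

  For the second assertion, we claim that for every $k \succeq 1$ in $K$ there is $f \in K$ with $\Delta f \asymp k$. If $k \asymp 1$, take $f = \ell$. Otherwise we may assume $k > \Rb$, so $\Delta k > 0$. If $\sigma k \succ k$, take $f = \sigma^{-1}k$. We are left with the case $\sigma k \asymp k$, where we use the identity
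  \[ \Delta(gk) = g\Delta k + (\sigma k)\Delta g. \]
  If $\ell\Delta k \preceq k$, take $g = \ell$. Both summands are then positive, the first is $\preceq k$ and the second is $\asymp k$. If $\ell\Delta k \succ k$, take $g = k/\Delta k \prec \ell$. The first summand is then $k$, and the second is $\prec k$ by Lemma~\ref{gap}. In both cases $f = gk$ proves the claim.

  By Lemma~\ref{gap}, any $f$ as in the claim satisfies $f \succeq \ell$, and it can be replaced with its leading monomial. The conclusion follows from Lemma~\ref{spherical} with $L = \Delta$ and $\Df = \Gf^{>1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formal}]
  Suppose that $(v_p,s_p)_p$ is a solution. We simplify it twice using Lemma~\ref{gauge}. Note that $\rho_5 = -\sigma_5$ on $\Ub[i]$, by the choice of $\theta$.

  First take $h = (v,0)$, which replaces $v_5$ with $v_5 + (\sigma_5 + 1)v$. By Proposition~\ref{linear}, applied to real and imaginary parts, we may assume $v_5 = 0$. The first line of~\eqref{system} with $r = 5$ now says $(\sigma_5 + 1)v_p = 0$, so $v_2 = v_3 = 0$ as well. The second line becomes
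  \[ \Delta_5 s_2 = \Delta_2 s_5, \qquad \Delta_5 s_3 = \Delta_3 s_5, \qquad \Delta_2 s_3 - \Delta_3 s_2 = 2. \]

  Next take $h = (0,f)$, which replaces each $s_p$ with $s_p - \Delta_p f$. By Proposition~\ref{linear}, we may assume $s_5 \prec 1$. Then $\Delta_5 s_2$ and $\Delta_5 s_3$ are infinitesimal, so $s_2, s_3 \prec \ell$ by Lemma~\ref{gap}. By the same lemma, $\Delta_2 s_3 - \Delta_3 s_2 \prec 1$, a contradiction.
\end{proof}

\section{Interpolation at infinite points}

We turn to the real solutions. The following lemma resembles, for any number of points, the comparison of increments in Lemma~\ref{gap}. It makes no assumption on the relative position of the points.

\begin{lem}\label{interpolation}
  Let $\varphi$ be an internal smooth function on the positive elements of $\Rb^*$, with values in $\Rb^*$. Suppose that $\varphi(x) = 0$ for $x \preceq 1$, and that $x^j\varphi^{(j)}(x) \preceq 1$ for all $x$ and all $j \in \Nb$. Let $X \subseteq \Rb^*$ be a finite set of elements $\geq 1$, and let $k \in \Nb$. Then there are $M \in \Nb$ and $\varepsilon_1,\ldots,\varepsilon_M \prec 1$ such that
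  \[ \psi(x) = \sum_{n=1}^M \varepsilon_n x^{1/n} \]
  satisfies $J^k\psi = J^k\varphi$ on $X$.
\end{lem}
\begin{proof}
  Let $d = (k+1)|X|$ and $M = d!$. In the variable $Z = x^{-1/M}$, consider
  \[ f(Z) = Z^d\varphi(Z^{-M}). \]
  By the chain rule, $f^{(j)}(Z)$ is $Z^{d-j}$ times a linear combination, with coefficients in $\Zb$, of the quantities $x^l\varphi^{(l)}(x)$ for $l \leq j$. Hence $f^{(j)}(Z) \prec 1$ whenever $j < d$ and $0 < Z \leq 1$. Indeed, if $Z \prec 1$ then $Z^{d-j} \prec 1$, and otherwise $\varphi$ vanishes near $x$.

  Let $P$ be the Hermite interpolation polynomial of $f$, of degree less than $d$, at the nodes $x^{-1/M}$ for $x \in X$, each repeated $k+1$ times. The coefficients of $P$ in Newton's form are divided differences of $f$ of orders $j < d$. By the mean value theorem for divided differences, each is $f^{(j)}(\xi)/j!$ for some $0 < \xi \leq 1$, so it is infinitesimal. Since the nodes are finite, we get $P(Z) = \sum_{j<d} e_j Z^j$ with $e_j \prec 1$. Now
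  \[ \psi(x) = Z^{-d}P(Z) = \sum_{j<d} e_j x^{(d-j)/M} \]
  has the required jets. Its exponents have the form $1/n$ with $n \leq M$, because $d - j$ divides $M$.
\end{proof}

Let $\beta^\ab = (B_2^\ab,B_3^\ab,B_5^\ab)$ be the solution~\eqref{gauged}, viewed as a map $(0,+\infty) \to \Rb^9$. We shall compare it with countably many maps in which $u$ is either absent or confined to a bounded interval.

\begin{defn}
  A \textbf{label} is either an interval $I = (0,R)$, with $R \geq 2$ an integer, or a Gaussian integer $c \in \Zb[i]$. In the first case, let $\beta_I^\ab$ be the restriction of $\beta^\ab$ to $I$. In the second case, let $\beta_c^\ab : (0,+\infty) \to \Rb^9$ have components
  \[ g_\ab^{-1}\,\rho_p(g_\ab)\,(0,\langle c,c_p \rangle) \qquad (p = 2,3,5). \]
\end{defn}

For every label $\lambda$, the restriction of $\beta_\lambda^\ab$ to arguments $x \geq 1$ is definable in $\Rgen$, by Fact~\ref{anstar}. Moreover, $J^k\beta_\lambda^\ab(x)$ is jointly continuous in $\ab$ and $x$.

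We now attach a label to each $x \geq 1$ in $\Rb^*$. If $x$ is finite, its label is the smallest interval $(0,R)$ as above with $x < R$. The group generated by $2$, $3$, $5$ is free abelian of rank three, and it acts freely by multiplication on the $\sim$-classes of positive infinite elements. Choose a base class in each orbit. If $x \sim 2^k3^l5^m y$ with $y$ in a base class, the label of $x$ is $c(x) = k + li$. The function $c$ is not internal. What matters is that it is constant on $\sim$-classes and satisfies
\[ c(px) = c(x) + c_p. \]

\begin{prop}\label{local-model}
  Let $\ab \in \Bc$ and $k \in \Nb$. Let $x_1,\ldots,x_m \geq 1$ be elements of $\Rb^*$, with labels $\lambda_1,\ldots,\lambda_m$. Then there is $\ab' \in \Bc^*$ with $\|\ab' - \ab\| \prec 1$ such that
  \[ J^k\beta^\ab(x_j) = J^k\beta_{\lambda_j}^{\ab'}(x_j) \quad \text{for } j = 1,\ldots,m. \]
\end{prop}
\begin{proof}
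  Write $g = g_\ab = (w,q)$, and let $X$ consist of the points $x_j, 2x_j, 3x_j, 5x_j$. Let $y_1,\ldots,y_n$ represent the distinct $\sim$-classes of the infinite elements of $X$. There is a real $\eta > 0$ such that $|\log(y_j/y_l)| > 2\eta$ for $j \neq l$. Take a smooth function $\chi : \Rb \to \Rb$ that is supported in $[-\eta,\eta]$ and equal to $1$ near $0$, and put
  \[ \gamma(x) = \sum_{j=1}^n c(y_j)\,\chi(\log(x/y_j)). \]
  This function is internal. It vanishes at the finite points, and it agrees with $c$ on the $\sim$-class of each infinite point of $X$. Let
  \[ \tilde{g} = (\gamma u,0)\,g = (w + \gamma u,\ q + \langle \gamma u,w \rangle). \]

  For $f = \gamma$, $f = u$ and $f = w/x$, the quantities $|x^j f^{(j)}(x)|$ are finite for all $x \geq 1$ and $j \in \Nb$. By the Leibniz rule, Lemma~\ref{interpolation} applies to the real and imaginary parts of $\gamma u$, and to $\langle \gamma u,w \rangle/x$. So an infinitesimal change of finitely many entries of $\ab$ produces $\ab'$ such that $J^k g_{\ab'} = J^k\tilde{g}$ on $X$. We may therefore use $\tilde{g}$ in place of $g_{\ab'}$ when computing $J^k\beta_{\lambda_j}^{\ab'}(x_j)$.

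  If $x_j$ is finite, then $\tilde{g} = g$ near $x_j$ and near each $px_j$, and we are done. Suppose that $x_j$ is infinite, with label $c$. Near $x_j$ we have
  \[ \tilde{g} = (cu,0)\,g, \qquad \rho_p(\tilde{g}) = ((c + c_p)u,0)\,\rho_p(g). \]
  Since $(-cu,0)((c + c_p)u,0) = (c_p u,-\langle c,c_p \rangle)$, it follows that near $x_j$
  \[ \tilde{g}^{-1}\,\rho_p(\tilde{g})\,(0,\langle c,c_p \rangle) = g^{-1}\,(c_p u,0)\,\rho_p(g) = B_p^\ab. \qedhere \]
\end{proof}

\section{Proof of o-minimality}

A \textbf{term} in a tuple of variables $y$ is an expression
\[ Q\bigl(y, J^k\beta(h_1(y)),\ldots,J^k\beta(h_m(y))\bigr), \]
where $Q$ is a polynomial over $\Qb$, and each $h_j$ is $1$ plus the square of a polynomial over $\Qb$. Once we interpret $\beta$ as $\beta^\ab$, a term defines a total smooth function. Terms are closed under sums, products, partial derivatives, and substitution of polynomials over $\Qb$ for the variables.

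A \textbf{system} is a tuple $F = (F_1,\ldots,F_n)$ of terms in $n$ \textbf{unknowns} $z = (z_1,\ldots,z_n)$ and some \textbf{parameters} $t$, written with a common $k$ and a common list $h_1,\ldots,h_m$. We write $F^\ab$ for the map that it defines. A \textbf{regular zero} is a point $(z,t)$ at which the map vanishes and its Jacobian matrix with respect to $z$ is invertible.

A \textbf{pattern} for $F$ is a tuple of labels $\Lambda = (\lambda_1,\ldots,\lambda_m)$. Let $F_\Lambda^\ab$ be the map obtained by interpreting each $J^k\beta(h_j)$ as $J^k\beta_{\lambda_j}^\ab(h_j)$, on the open set where this makes sense. Since $h_j \geq 1$, the map $F_\Lambda^\ab$ is definable in $\Rgen$. The pattern of a point $(z,t)$ with coordinates in $\Rb^*$ is the tuple of the labels of $h_1(z,t),\ldots,h_m(z,t)$.

Call a set \textbf{basic} if it is defined by finitely many strict polynomial inequalities over $\Qb$. Given a system $F$, a pattern $\Lambda$, and a basic set $U$, let
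\[ O(F,\Lambda,U) = \{\ab \in \Bc : F_\Lambda^\ab \text{ has a real regular zero in } U\}. \]
By the implicit function theorem this set is open, so its boundary is closed and nowhere dense.

\begin{defn}
  We say that $\ab \in \Bc$ is \textbf{generic} if it does not lie on the boundary of any of the sets $O(F,\Lambda,U)$.
\end{defn}

There are countably many such sets, so the generic points form a dense $G_\delta$ by Baire's theorem. From now on, $\ab$ is a fixed generic point.

\begin{prop}\label{transfer}
  Let $F$ be a system and $U$ a basic set. If $F^\ab$ has a regular zero in $U^*$ with pattern $\Lambda$, then $F_\Lambda^\ab$ has a real regular zero in $U$.
\end{prop}
\begin{proof}
  Let $(z,t)$ be the given zero, and write $O = O(F,\Lambda,U)$. Apply Proposition~\ref{local-model} to the points $h_j(z,t)$, with jets of order $k+1$. For the resulting $\ab'$, the maps $F^\ab$ and $F_\Lambda^{\ab'}$ have the same value and the same Jacobian matrix at $(z,t)$. Thus $\ab' \in O^*$. As $\|\ab' - \ab\| \prec 1$, the point $\ab$ lies in the closure of $O$, and by genericity it lies in $O$.
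\end{proof}

\begin{cor}\label{finite-zeros}
  For every system $F$ there is $N \in \Nb$ such that for each real $t$, there are at most $N$ real tuples $z$ for which $(z,t)$ is a regular zero of $F^\ab$.
\end{cor}
\begin{proof}
  Otherwise there is a tuple $t$ in $\Rb^*$ over which $F^\ab$ has infinitely many regular zeros. They form an internal set, so there are uncountably many. There are only countably many patterns, so infinitely many of these zeros have the same pattern $\Lambda$.

  Given $N$, consider the system $(F(z^1,t),\ldots,F(z^N,t))$ in the unknowns $z^1,\ldots,z^N$. Its Jacobian matrix is block diagonal. Apply Proposition~\ref{transfer} to this system, the pattern $(\Lambda,\ldots,\Lambda)$, and the basic set on which $z^1,\ldots,z^N$ are distinct. We find that $F_\Lambda^\ab$ has at least $N$ regular zeros over a single real parameter. Regular zeros are isolated in their fibre and $N$ is arbitrary, so this contradicts uniform finiteness in $\Rgen$.
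\end{proof}

We pass from regular zeros to arbitrary zero sets by the familiar method of counting critical points (as in~\cite{Kho91}). For a term $G(z,t)$, define the system
\[ G^\sharp(z,t,\mu,\xi) = z + \mu\nabla_z(G^2)(z,t) - \xi, \]
with unknowns $z = (z_1,\ldots,z_n)$ and parameters $t$, $\mu$, $\xi = (\xi_1,\ldots,\xi_n)$. We drop the superscript $\ab$ when evaluating $G$ and $G^\sharp$.

\begin{lem}\label{morse}
  Let $t^1,\ldots,t^N$ be real tuples, not necessarily distinct. Let $W_1,\ldots,W_N \subseteq \Rb^n$ be open sets such that the zero set of $G(\cdot,t^j)$ meets $W_j$, but not its boundary. Then there are real $\mu,\xi$ and points $z^j \in W_j$ such that each $(z^j,t^j,\mu,\xi)$ is a regular zero of $G^\sharp$.
\end{lem}
\begin{proof}
  Choose a zero $y^j \in W_j$ of $G(\cdot,t^j)$, and choose $R > 1 + \max_j |y^j|$. For $\mu > 0$ and $|\xi| \leq 1$, let
  \[ \Phi_j(z) = \mu G(z,t^j)^2 + \tfrac{1}{2}|z - \xi|^2. \]
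  Then $\Phi_j(y^j) < R^2/2$, while $\Phi_j(z) \geq R^2/2$ for $|z| = R + 1$. By compactness, we may fix $\mu$ so large that $\Phi_j \geq R^2/2$ also at the points of $\partial W_j$ with $|z| \leq R + 1$, for all $j$ and all $|\xi| \leq 1$. The minimum of $\Phi_j$ on $\overline{W_j} \cap \{|z| \leq R + 1\}$ is then attained at an interior point $z^j \in W_j$. At that point $G^\sharp = \nabla\Phi_j = 0$. By Sard's theorem, we may choose $\xi$ to be a regular value of all the maps $z \mapsto z + \mu\nabla_z(G^2)(z,t^j)$.
\end{proof}

Let $\Ac_n$ be the algebra of the functions $y \mapsto G(y,t)$ on $\Rb^n$, where $G$ is a term and $t$ is a real tuple. These functions generate the same definable sets as $\Rc_\ab$.

\begin{prop}\label{o-minimal}
  The algebras $\Ac_n$ satisfy the hypotheses of Fact~\ref{wilkie}. In particular, $\Rc_\ab$ is o-minimal.
\end{prop}
\begin{proof}
  Closure under linear substitutions is clear, as the entries of a matrix can be treated as parameters. The same goes for the equations of an affine subspace. By taking sums of squares, it is therefore enough to bound the number of connected components of $Z_t = \{z : G(z,t) = 0\}$ independently of $t$, for each term $G$.

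  If $Z_t$ has at least $N$ components, then it is a disjoint union of $N$ non-empty closed sets. Take pairwise disjoint open neighbourhoods $W_1,\ldots,W_N$ of these sets. Their boundaries do not meet $Z_t$. By Lemma~\ref{morse} with $t^1 = \cdots = t^N = t$, the system $G^\sharp$ has $N$ regular zeros over a single parameter. So $N$ is bounded by Corollary~\ref{finite-zeros}.
\end{proof}

\section{Polynomial boundedness}

The same transfer limits how spread out the coordinates of a regular zero can be.

\begin{cor}\label{no-chains}
  Let $F$ be a system with $m$ parameters, and let $y_0,\ldots,y_m$ be $m+1$ of its variables, unknowns or parameters. Then there is an integer $N \geq 1$ such that no real regular zero of $F^\ab$ satisfies
  \[ y_0 > N \quad \text{and} \quad y_{j+1} > y_j^N \ \text{ for all } j < m. \]
\end{cor}
\begin{proof}
  The inequalities define a decreasing sequence of basic sets $U_N$. If each of them contains a regular zero of $F^\ab$, then $F^\ab$ has a regular zero in $\bigcap_N U_N^*$. Let $\Lambda$ be its pattern. By Proposition~\ref{transfer}, $F_\Lambda^\ab$ has a real regular zero in every $U_N$, hence it has a regular zero $(z,t)$ in $\bigcap_N U_N^*$. This zero is isolated in its fibre, so its coordinates are definable over $\Rb$ and $t$ in the ultrapower of $\Rgen$. This contradicts Fact~\ref{valuation}.
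\end{proof}

To apply this to an arbitrary definable function, we approximate its graph, in the spirit of~\cite{Wil99}. For $X \subseteq \Rb^n$ and $\delta > 0$, let $X^\delta$ be the set of the $y$ such that $|y - x| \leq \delta$ for some $x \in X$. An \textbf{existential family} is a family of sets
\[ E_t = \{y \in \Rb^n : G(y,z,t) = 0 \text{ for some real } z\}, \]
where $G$ is a fixed term and $t$ ranges over real tuples. Given existential families with members $E$ and $E'$, each of the following kinds of sets again lies in a single existential family: the unions $E \cup E'$, the intersections $E \cap E'$, the images of $E$ under a given coordinate projection, the sets $E^\delta$, and the intersections of $E$ with closed balls. For the last two, the radius is an additional parameter.

\begin{defn}
  A set $A \subseteq \Rb^n$ is \textbf{approximable} if there is an existential family with the following property. For every finite $S \subseteq A$ there is a compact $C \subseteq A$ such that, for every $\delta > 0$, some member $E$ of the family satisfies $S \subseteq E \subseteq C^\delta$.
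\end{defn}

\begin{lem}\label{approximable}
  Every set definable in $\Rc_\ab$ is approximable.
\end{lem}
\begin{proof}
  By Proposition~\ref{o-minimal} and Fact~\ref{wilkie}, it suffices to treat zero sets and the four operations. If $A$ is the zero set of a function in $\Ac_n$, let $C = E$ be its intersection with a closed ball containing $S$. For a union, split $S$ into two parts and take the unions of the corresponding sets $C$ and $E$. For a projection, lift $S$ to a finite set and project $C$ and $E$. For an intersection, use $C \cap C'$ and $E \cap E'$, noting that by compactness $C^\eta \cap (C')^\eta \subseteq (C \cap C')^\delta$ for all small enough $\eta$.

  Finally, let $A$ be approximable and let $S \subseteq \overline{A}$ be finite. Take a closed ball $D \supseteq S$, and let $C = \overline{A} \cap D^1$. Given $0 < \delta \leq 1$, choose a finite $S' \subseteq A$ with $S \subseteq (S')^{\delta/2}$. There are a compact $C' \subseteq A$ and a member $E$ of the family for $A$ such that $S' \subseteq E \subseteq (C')^{\delta/2}$. Then
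  \[ S \subseteq E^{\delta/2} \cap D \subseteq (C')^\delta \cap D \subseteq C^\delta, \]
  so $\overline{A}$ is approximable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame}]
  Let $\ab$ be generic. By Proposition~\ref{o-minimal}, $\Rc_\ab$ is o-minimal. Suppose that it is not polynomially bounded. By o-minimality, there is a definable $f : \Rb \to \Rb$ that eventually exceeds every power of $x$. By Lemma~\ref{approximable}, its graph is approximable by a family
  \[ E_t = \{(x,y) : G(x,y,z',t) = 0 \text{ for some } z'\}. \]
  Say that $z = (y,z')$ has $n$ coordinates and $t$ has $m$. We form $G^\sharp$ with unknowns $z$, counting $x$ among the parameters. Let $d = m + n + 2$, and let $F$ be the system
  \[ \bigl(G^\sharp(z^j,x_j,t,\mu,\xi)\bigr)_{j = 1,\ldots,d} \]
  in the unknowns $z^1,\ldots,z^d$. It has $d + m + 1 + n = 2d - 1$ parameters. Let $y_j$ be the first coordinate of $z^j$, and let $N$ be given by Corollary~\ref{no-chains} for the $2d$ variables $x_1,y_1,\ldots,x_d,y_d$, in this order.

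  Choose reals $x_1,\ldots,x_d$ one after the other so that
  \[ x_1 > N, \qquad f(x_j) - 1 > x_j^N, \qquad x_{j+1} > (f(x_j) + 1)^N. \]
  Let $S$ be the set of the points $(x_j,f(x_j))$, and let $C$ be the corresponding compact subset of the graph of $f$. By compactness, for small enough $\delta$ every point $(x_j,y) \in C^\delta$ satisfies $|y - f(x_j)| < 1$. Choose $t$ such that $S \subseteq E_t \subseteq C^\delta$. Then the zero set of $G(x_j,\cdot,t)$ is non-empty and contained in the open set
  \[ W_j = \{(y,z') : |y - f(x_j)| < 1\}. \]
  Lemma~\ref{morse} gives a regular zero of $F^\ab$ with $z^j \in W_j$ for all $j$. It satisfies $x_1 > N$, $y_j > x_j^N$ and $x_{j+1} > y_j^N$, contrary to the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let $\Rc = \Rc_\ab$ with $\ab$ generic, so that Theorem~\ref{tame} applies. Let $\iota : \Hc(\Rc) \to \Ub$ be a field embedding. It preserves the order, because $\Hc(\Rc)$ is real closed.

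  Suppose that $\iota$ commutes with $\sigma_2,\sigma_3,\sigma_5$. For $\lambda \in \Rb$, the element $\iota(\lambda) - \lambda$ is infinitesimal and fixed by $\sigma_2$. If it were non-zero, the inverse of its absolute value would be a positive infinite element fixed by $\sigma_2$, against monotonicity. So $\iota$ fixes $\Rb$. By Lemma~\ref{gauge}, the germs of the functions~\eqref{solution} solve~\eqref{system}, and then so do their images in $\Ub$. This contradicts Theorem~\ref{formal}.

  Now suppose that $\iota$ preserves composition, and let $x$ be the germ of the identity. Then $\iota(x) \circ \iota(x) = \iota(x) = T \circ \iota(x)$, and right composition is injective, so $\iota(x) = T$. Hence $\iota(\sigma_p f) = \iota(f) \circ \iota(px) = \sigma_p\iota(f)$ for all $f$, which we have just excluded.
\end{proof}

\begin{rem}
  No first-order formula recovers $u$ from the functions~\eqref{solution}, but a linear differential equation does. The operator $D = x\frac{d}{dx} + i\theta$ commutes with each $\rho_p$, and its kernel is $\Cb u$. Suppose that $DV_p = v_p$ for $p = 2,5$, and take $W$ with $DW = w$. Then $V_p = (\rho_p - 1)W + (c_p\log(x) + k_p)u$ for some $k_p \in \Cb$, so
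  \[ (\rho_5 - 1)V_2 - (\rho_2 - 1)V_5 = \log(5)\,u. \]
  Therefore, $V_2$ and $V_5$ cannot both lie in $H[i]$ for a Hardy field $H$ closed under dilations. This explains the contrast with Theorem~\ref{formal}: over a field of series the analogous linear equations can be solved, and doing so leaves no room for the oscillation that produced the constant $2$ in~\eqref{system}.
\end{rem}

\begin{thebibliography}{DMM97}

\bibitem[ADH18]{ADH18}
M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven.
On numbers, germs, and transseries.
In \emph{Proceedings of the International Congress of Mathematicians, Rio de Janeiro 2018}. arXiv:1711.06936.

\bibitem[ADH19]{ADH19}
M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven.
The surreal numbers as a universal $H$-field.
\emph{J. Eur. Math. Soc.}, 21:1179--1199, 2019.

\bibitem[ADH24]{ADH24}
M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven.
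The theory of maximal Hardy fields. 2024. arXiv:2408.05232.

\bibitem[Bag24]{Bag24}
V.~Bagayoko.
On ordered groups of regular growth rates. 2024. arXiv:2402.00549.

\bibitem[BM19]{BM19}
A.~Berarducci and V.~Mantova.
Transseries as germs of surreal functions.
\emph{Trans. Amer. Math. Soc.}, 371:3549--3592, 2019.

\bibitem[DMM97]{DMM97}
L.~van den Dries, A.~Macintyre, and D.~Marker.
Logarithmic-exponential power series.
\emph{J. London Math. Soc. (2)}, 56:417--434, 1997.

\bibitem[Dri97]{Dri97}
L.~van den Dries.
$T$-convexity and tame extensions II.
\emph{J. Symbolic Logic}, 62:14--34, 1997.

\bibitem[DS98]{DS98}
L.~van den Dries and P.~Speissegger.
The real field with convergent generalized power series.
\emph{Trans. Amer. Math. Soc.}, 350:4377--4421, 1998.

\bibitem[\'Eca92]{Eca92}
J.~\'Ecalle.
\emph{Introduction aux fonctions analysables et preuve constructive de la conjecture de Dulac}.
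Hermann, Paris, 1992.

\bibitem[Gri05]{Gri05}
A.~Grigoriev.
On o-minimality of extensions of the real field by restricted generic smooth functions. 2005. arXiv:math/0506109.

\bibitem[HP07]{HP07}
E.~Hrushovski and Y.~Peterzil.
A question of van den Dries and a theorem of Lipshitz and Robinson; not everything is standard.
\emph{J. Symbolic Logic}, 72:119--122, 2007.

\bibitem[Kho91]{Kho91}
A.~G. Khovanskii.
\emph{Fewnomials}.
American Mathematical Society, Providence, 1991.

\bibitem[Kuh11]{Kuh11}
F.-V. Kuhlmann.
Maps on ultrametric spaces, Hensel's lemma, and differential equations over valued fields.
\emph{Comm. Algebra}, 39:1730--1776, 2011.

\bibitem[LeG10]{LeG10}
O.~Le Gal.
A generic condition implying o-minimality for restricted $C^\infty$-functions.
\emph{Ann. Fac. Sci. Toulouse Math. (6)}, 19:479--492, 2010.

\bibitem[Man26]{Man26}
V.~Mantova.
Monotonicity and a Taylor approximation theorem for transseries. 2026. arXiv:2601.07747.

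\bibitem[Pad22]{Pad22}
A.~Padgett.
Sublogarithmic-transexponential series. 2022. arXiv:2211.06736.

\bibitem[RSS24]{RSS24}
J.-P. Rolin, T.~Servi, and P.~Speissegger.
Transasymptotic expansions of o-minimal germs. 2024. arXiv:2402.12073.

\bibitem[Wil99]{Wil99}
A.~J. Wilkie.
A theorem of the complement and some new o-minimal structures.
\emph{Selecta Math. (N.S.)}, 5:397--421, 1999.

\end{thebibliography}

\end{document}
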